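\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\law}{\stackrel{Law}{=}}

\begin{document}

\title[Uniqueness and tails for exponential functionals]{Exponential functionals of L\'evy processes: uniqueness in the renewal equation and comparison with the supremum}
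\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arista and Rivero showed that the density of the exponential functional $I$ of a L\'evy process $\xi$ solves an integral equation driven by the renewal measure of $\xi$, and conjectured that the solution is unique. We prove this for every $\xi$: the non-negative solutions, with no condition imposed at the origin, are the multiples of the law of $I$. We then settle Rivero's conjecture that the tails of $\log I$ and $\sup\xi$ are asymptotically proportional. Unless $-\xi$ is a subordinator, their ratio is always bounded away from zero and infinity. It converges if and only if the tail of $I$ is regularly varying, and this can fail for processes with a Gaussian component that satisfy Cram\'er's condition. We also show that a regularly varying tail estimate can always be differentiated, which gives the behaviour of the density beyond Cram\'er's case.
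\end{abstract}

\maketitle

\section{Introduction}

Consider a L\'evy process $\xi=(\xi_t,t\ge0)$ on $\re$ which is sent to $-\infty$ at an independent exponential time $\zeta$ of rate $q\ge0$. If $q=0$, so that $\zeta=\infty$, we suppose that $\xi$ drifts to $-\infty$. The \emph{exponential functional} and the \emph{overall supremum},
\[
I:=\int_0^\zeta ds\,e^{\xi_s},\qquad S:=\sup_{0\le s<\zeta}\xi_s,
\]
are then finite almost surely. We refer to \cite{BY05,MS} for surveys of the theory and applications of $I$. Except when $\xi$ is an unkilled pure drift, $I$ has a density $k$, see \cite{BLM,PRS}. Arista and Rivero \cite[Theorem 2.1]{AR} proved that
\begin{equation}\label{AReq}
\int_t^\infty ds\,k(s)=\int_\re U(dy)\,k(te^{-y}),\qquad\text{for a.e. }t>0,
\end{equation}
where $U(dy):=\e\int_0^\zeta ds\,1_{\{\xi_s\in dy\}}$ is the renewal measure of $\xi$. They also found a three-term factorisation of $I$ in which $e^S$ is one of the factors. The present article answers two questions that their work leaves open.

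The first is whether \eqref{AReq} determines $k$. This is conjectured in the introduction of \cite{AR}, which mentions a partial answer in an earlier version. Characterisations of the law of $I$ are known for equations built on the generator of $\xi$, see e.g.\ \cite{KPS,PRS,BL}. Theorem~\ref{unique} proves the conjecture for all $\xi$, in a stronger form: the unknown may be any non-negative measure with finite tails, and its finiteness near the origin is part of the conclusion. Proposition~\ref{stable} shows that approximate solutions are close to the law of $I$.

The second is the conjecture of Rivero \cite{R12} that, when $-\xi$ is not a subordinator, there is $c\in(0,\infty)$ such that
\begin{equation}\label{conj}
\p(\log I>x)\sim c\,\p(S>x),\qquad x\to\infty.
\end{equation}
It was verified in the non-lattice Cram\'er case with finite tilted mean, and under subexponential and convolution equivalence assumptions, see \cite{R05,MZ,R12}. These cases are contained in \cite[Theorem 2.7]{AR}, which gives \eqref{conj} whenever $I$ or $e^S$ has a regularly varying tail. For an arbitrary process, the sharpest estimate we know of is the value of $\lim_{t\to\infty}\log\p(I>t)/\log t$, due to Patie and Savov \cite[Theorem 2.11]{PS}. We prove that the two sides of \eqref{conj} are \emph{always} of the same order (Theorem~\ref{bounds}), that regular variation is \emph{necessary} for \eqref{conj} (Theorem~\ref{equiv}), and that \eqref{conj} is false in general, even for processes with a Gaussian component (Theorem~\ref{counter}).

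The same arguments reach the density, about which the tail estimates of \cite{AR} give no information. In \cite[Theorem 2.11]{PS}, the behaviour of $k$ and its derivatives at infinity is obtained under Cram\'er's condition, together with a strengthened non-lattice assumption and sufficient decay of the Mellin transform. We show that $tk(t)/\p(I>t)\to\alpha$ as soon as the tail of $I$ is regularly varying with index $-\alpha$, with no further assumption.

\vspace{3mm}
\noindent\textbf{Organisation of the article.}
Section~\ref{prelim} fixes the notation and states the results we borrow, along with two lemmas. Section~\ref{main} contains the main results, and Section~\ref{further} applies them to moments and to explicit density estimates. All proofs are in Section~\ref{proofs}. Two classical theorems on convolution equations are recalled in Appendix~\ref{app}.

\subsection{Notation and preliminaries}\label{prelim}
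We write $\Pi$ for the L\'evy measure of $\xi$, and
\[
\psi(\beta):=\log\e\big(e^{\beta\xi_1},1<\zeta\big)\in(-\infty,\infty],\qquad \alpha:=\sup\{\beta\ge0:\psi(\beta)\le0\}.
\]
We call $\alpha$ the \emph{index} of $\xi$. As in \cite{AR}, $\xi$ is \emph{non-monotone} if it is not the negative of a possibly killed subordinator. We call $\xi$ \emph{exceptional} if, before killing, it is the sum of a compound Poisson process and a strictly negative drift. Factors in an identity in law are independent, and $C,C_n,\dots$ are finite constants that may depend on $\xi$.

\subsubsection{The supremum}
Let $H$ and $\widehat H$ be the upward and downward ladder height subordinators, normalised as in \cite{AR}, and let $\kappa$ be the Laplace exponent of $H$. By the Wiener--Hopf factorisation, $\kappa(0)>0$, the variable $S$ is infinitely divisible, and
\begin{equation}\label{WH}
\e(e^{-zS})=\kappa(0)/\kappa(z),\qquad \Re z\ge0,
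\end{equation}
see \cite[Chapter 6]{Kyp}. For $x\in\re$ put
\[
\oF(x):=\p(S>x),\qquad\oG(x):=\p(\log I>x).
\]
The inequality in the next lemma is the classical `new worse than used' property of geometric sums, see \cite{Brown}.

\begin{lemma}\label{lemS}
If $\xi$ is non-monotone, then $\oF>0$ on $\re$,
\begin{equation}\label{super}
\oF(x+y)\ge\oF(x)\oF(y),\qquad x,y\in\re,
\end{equation}
and $\lim_{x\to\infty}-x^{-1}\log\oF(x)=\alpha<\infty$.
\end{lemma}

\subsubsection{Factorisations of $I$}
Let $\sigma$ be a possibly killed subordinator with Laplace exponent $\phi\not\equiv0$, and let $I_{-\sigma}$ be the exponential functional of $-\sigma$. Bertoin and Yor \cite{BY01} constructed a positive variable $R_\sigma$, with moments $\e(R_\sigma^n)=\phi(1)\cdots\phi(n)$, such that $R_\sigma I_{-\sigma}$ is a standard exponential variable. In particular,
\begin{equation}\label{BY}
\e(R_\sigma^z)\,\e(I_{-\sigma}^z)=\Gamma(1+z),\qquad\Re z>-1,
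\end{equation}
and both expectations converge absolutely.

\begin{theorem}[\cite{PPS,PS}; {\cite[Theorems 2.4 and 2.5]{AR}}]\label{fact}
The formula $\p(J_H\in dy)=\kappa(0)\,y\,\p(1/R_H\in dy)$ defines a probability law, and
\[
I\law J_H\,I_{-\widehat H},\qquad J_H\law e^S/R_H.
\]
\end{theorem}

The second identity is that of Arista and Rivero. We use their three-term factorisation in the form
\begin{equation}\label{three}
\oG(x)=\e\,\oF(x-Z),\qquad\text{where } Z:=\log\big(I_{-\widehat H}/R_H\big),
\end{equation}
and we set $M(z):=\e(e^{zZ})$. What matters for us is that $Z$ always has exponential moments a full unit beyond those of $S$. For regularly varying tails, the same observation appears in the proof of \cite[Theorem 2.7]{AR}.

\begin{lemma}\label{lemZ}
If $\xi$ is non-monotone, then $Z$ has a density $g$, and $M$ converges absolutely and has no zeros in the strip $-1<\Re z<\alpha+1$.
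\end{lemma}

The following result is needed only for the statements about $k$. Note that \cite{PS} uses the opposite sign for $\xi$.

\begin{theorem}[Patie and Savov {\cite[Theorems 2.3 and 2.4]{PS}}]\label{decay}
If $\xi$ is non-monotone and not exceptional, then $|b|^N|\e(I^{-1/2+ib})|\to0$ as $|b|\to\infty$, for every $N\ge0$.
\end{theorem}

\section{Main results}\label{main}

\subsection{Integral equation}
Let $\mu$ be a non-negative Borel measure on $(0,\infty)$, and write $\omu(t):=\mu(t,\infty)$. We consider the equation
\begin{equation}\label{E}
\int_0^\infty dt\,\varphi(t)\,\omu(t)=\int_\re U(dy)\,e^y\int_{(0,\infty)}\mu(ds)\,\varphi(se^y),\qquad\text{for all measurable }\varphi\ge0.
\end{equation}
When $\mu$ has a density, this is equation \eqref{AReq} for that density. In this subsection $\xi$ may be monotone.

\begin{theorem}\label{unique}
Suppose that $\omu(t)<\infty$ for all $t>0$. Then $\mu$ satisfies \eqref{E} if and only if $\mu=c\,\p(I\in\cdot\,)$ for some $c\in[0,\infty)$. In particular, no probability density other than that of $I$ solves \eqref{AReq}.
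\end{theorem}

The `if' part is \cite[Theorem 2.1]{AR}. For the converse, we show that the equation forces $\mu$ to be finite, and then invert it with the resolvent identity of Feynman--Kac theory. This inversion is quantitative, with a constant that does not depend on $\xi$.

\begin{proposition}\label{stable}
Let $X$ be a positive random variable with density $f$, and suppose that
\[
\Big|\int_t^\infty ds\,f(s)-\int_\re U(dy)f(te^{-y})\Big|\le\delta,\qquad\text{for a.e. }t>0.
\]
Then $|\e(X\wedge t)-\e(I\wedge t)|\le2\delta t$ for all $t>0$.
\end{proposition}

\subsection{Estimates for the distribution of $I$}
In this subsection $\xi$ is non-monotone.

\subsubsection{Two-sided bounds}
Up to constants, \eqref{conj} holds with no assumption on moments, regularity or lattice structure.

\begin{theorem}\label{bounds}
The constant $C_\xi:=\e(1/\oF(Z))$ is finite, and
\begin{equation}\label{twosided}
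\p(I>1)\,\p(e^S>t)\le\p(I>t)\le C_\xi\,\p(e^S>t),\qquad t>0.
\end{equation}
Moreover, $k$ has a version that is continuous for large $t$, and $tk(t)=O(\p(I>t))$ as $t\to\infty$. If $\xi$ is not exceptional, $k$ is smooth and, for every $n\ge0$,
\begin{equation}\label{derbound}
t^{n+1}|k^{(n)}(t)|\le C_n\,\p(I>t),\qquad t>0.
\end{equation}
\end{theorem}

Smoothness itself is known from \cite{PS}. From now on $k$ denotes this version.

\subsubsection{The behaviour at infinity}
We can now say exactly when \eqref{conj} holds.

\begin{theorem}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\p(I>t)/\p(e^S>t)$ has a limit as $t\to\infty$;
\item[(ii)] $t\mapsto\p(e^S>t)$ is regularly varying at infinity;
\item[(iii)] $t\mapsto\p(I>t)$ is regularly varying at infinity;
\item[(iv)] $tk(t)/\p(I>t)$ has a limit as $t\to\infty$.
\end{enumerate}
In this case the limit in {\rm(i)} is $M(\alpha)=\e(I_{-\widehat H}^\alpha R_H^{-\alpha})$, the index in {\rm(ii)} and {\rm(iii)} is $-\alpha$, and the limit in {\rm(iv)} is $\alpha$. If in addition $\xi$ is not exceptional, then for every $n\ge0$,
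\begin{equation}\label{derlimit}
\lim_{t\to\infty}\frac{t^{n+1}k^{(n)}(t)}{\p(I>t)}=(-1)^n\alpha(\alpha+1)\cdots(\alpha+n).
\end{equation}
\end{theorem}

\begin{remark}
That (ii) and (iii) are equivalent and imply (i) is \cite[Theorem 2.7]{AR}, where it is deduced from Breiman's lemma and its converse in \cite{JMRS}. We include a short proof, valid for all $\alpha\ge0$. The new assertions are (i)$\Rightarrow$(ii), the equivalence with (iv), and \eqref{derlimit}. The first of these is a Mercerian statement of the type introduced by Drasin and Shea \cite{DS}, see \cite[Chapter 5]{BGT}. Here \eqref{super} allows a direct proof.
\end{remark}

\begin{remark}
When $\alpha>0$, the theorem shows that $k$ is regularly varying whenever the tail of $I$ is. When $\alpha=0$, it gives $tk(t)=o(\p(I>t))$, but not an equivalent of $k$.
\end{remark}

\subsubsection{Counterexamples}
If $\xi$ lives on a lattice and $\alpha>0$, then (ii) fails because $\oF$ is constant between lattice points. Excluding lattices does not rescue the conjecture.

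\begin{theorem}\label{counter}
For every $\alpha\in[0,\infty)$ there is an unkilled L\'evy process of index $\alpha$, with a Gaussian component, no negative jumps, negative mean and finite variance, such that $\e(e^{\alpha\xi_1})=1$ and
\[
0<\liminf_{x\to\infty}\frac{\p(\log I>x)}{\p(S>x)}<\limsup_{x\to\infty}\frac{\p(\log I>x)}{\p(S>x)}<\infty.
\]
\end{theorem}

So, in Cram\'er's case, the hypothesis $\e(\xi_1^+e^{\alpha\xi_1})<\infty$ cannot simply be dropped from the known sufficient condition for \eqref{conj}. Positive results on perpetuities with infinite tilted mean can be found in \cite{Kevei}. Our construction uses very sparse atoms, a device familiar from counterexamples to the strong renewal theorem, see e.g.\ \cite{Will}.

\section{Further consequences}\label{further}

Let $\xi$ be non-monotone. The sets $\{f>u\}$ of a non-decreasing function $f$ are half-lines, so integrating \eqref{twosided} gives a moment criterion that needs no growth or regularity condition.

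\begin{corollary}
For every non-decreasing $f:(0,\infty)\to[0,\infty)$,
\[
\p(I>1)\,\e f(e^S)\le\e f(I)\le C_\xi\,\e f(e^S).
\]
\end{corollary}

Next, let $\theta>0$. Recall that a law $\rho$ is convolution equivalent with rate $\theta$ if, as $x\to\infty$, we have $\rho(x-y,\infty)/\rho(x,\infty)\to e^{\theta y}$ for all $y$, and $\rho^{*2}(x,\infty)/\rho(x,\infty)$ has a finite limit. Parts (i) and (iii) of \cite[Theorem 2.9]{AR} state that, under the respective hypotheses below, $\p(I>t)$ is equivalent to $t/\theta$ times the right-hand side of the displayed formula. Theorem~\ref{equiv} turns these tail estimates into density estimates.

\begin{corollary}
\begin{enumerate}
\item[(i)] If $\xi_1$ is non-lattice, $\psi(\theta)=0$ and $\e(\xi_1^+e^{\theta\xi_1},1<\zeta)<\infty$, then
\[
k(t)\sim\frac{\theta\,\e(I^{\theta-1})}{\e(\xi_1e^{\theta\xi_1},1<\zeta)}\,t^{-\theta-1},\qquad t\to\infty.
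\]
\item[(ii)] If the law of $\xi_1$ given $\{1<\zeta\}$ is convolution equivalent with rate $\theta$, and $\psi(\theta)<0$, then
\[
k(t)\sim\frac{\theta\,\e(I^\theta)}{-\psi(\theta)}\,\frac{\Pi(\log t,\infty)}{t},\qquad t\to\infty.
\]
\end{enumerate}
In both cases, if $\xi$ is not exceptional, $k^{(n)}(t)\sim(-1)^n(\theta+1)\cdots(\theta+n)\,t^{-n}k(t)$ for all $n\ge1$.
\end{corollary}

Finally, the density of $I/t$ given $\{I>t\}$ is $x\mapsto tk(tx)/\p(I>t)$, $x>1$. Theorem~\ref{equiv} and Scheff\'e's lemma therefore strengthen the usual Pareto limit for exceedances.

\begin{corollary}
If the tail of $I$ is regularly varying and $\alpha>0$, then the law of $I/t$ given $\{I>t\}$ converges in total variation to $\alpha x^{-\alpha-1}1_{\{x>1\}}dx$ as $t\to\infty$.
\end{corollary}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{lemS}]
Since $\oF=1$ on $(-\infty,0)$, inequality \eqref{super} follows from monotonicity if $x<0$ or $y<0$. For $x,y\ge0$, apply the strong Markov property at $T=\inf\{t:\xi_t>x\}$, noting that $\{T<\infty\}=\{S>x\}$ and that $\xi_T\ge x$ on this event. As $\xi$ is non-monotone, $\oF(\varepsilon)>0$ for some $\varepsilon>0$, so \eqref{super} gives $\oF>0$ everywhere. Thus $-\log\oF$ is finite, non-decreasing and subadditive, and by Fekete's lemma $-x^{-1}\log\oF(x)$ has a limit $\alpha'\in[0,\infty)$.

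If $\beta>0$ and $\psi(\beta)\le0$, then $e^{\beta\xi_t}$ is a supermartingale, so $\oF(x)\le e^{-\beta x}$. Hence $\alpha\le\alpha'$. If $0<\beta<\alpha'$, then $e^{n\psi(\beta)}\le\e(e^{\beta S})<\infty$ for all $n$, so $\psi(\beta)\le0$. Hence $\alpha'\le\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemZ}]
The laws of $J_H$ and $1/R_H$ have the same null sets. The same is then true of the laws of $J_HI_{-\widehat H}\law I$ and $I_{-\widehat H}/R_H=e^Z$. Since $I$ has a density, so does $Z$.

The Gamma function has no zeros. So, by \eqref{BY}, $\e(I_{-\widehat H}^z)$ is absolutely convergent and non-zero for $\Re z>-1$, and so is $\e(R_H^{-z})$ for $\Re z<1$. For $\Re z<\alpha$, the expectation $\e(e^{zS})$ converges absolutely by Lemma~\ref{lemS}, and it is non-zero because $S$ is infinitely divisible \cite[Theorem 25.17]{Sato}. The second identity of Theorem~\ref{fact} gives
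\[
\kappa(0)\,\e(R_H^{-z-1})=\e(e^{zS})\,\e(R_H^{-z})
\]
whenever the right-hand side converges absolutely. Applying this finitely many times extends both properties of $\e(R_H^{-z})$ to $\Re z<\alpha+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
\emph{Step 1: finite measures.} Put $A_s:=\int_0^sdu\,e^{\xi_u}$. For measurable $h:(0,\infty)\to[0,\infty]$ and $\lambda>0$, define
\[
\cU h(\lambda):=\e\int_0^\zeta ds\,\lambda e^{\xi_s}h(\lambda e^{\xi_s}),\qquad
\cQ h(\lambda):=\e\int_0^\zeta ds\,\lambda e^{\xi_s}e^{-\lambda A_s}h(\lambda e^{\xi_s}).
\]
By the Markov property and Tonelli's theorem,
\begin{align*}
\cQ\,\cU h(\lambda)&=\e\int_0^\zeta ds\,\lambda e^{\xi_s}e^{-\lambda A_s}\int_s^\zeta du\,\lambda e^{\xi_u}h(\lambda e^{\xi_u})\\
&=\e\int_0^\zeta du\,(1-e^{-\lambda A_u})\,\lambda e^{\xi_u}h(\lambda e^{\xi_u}).
\end{align*}
Writing $L_I(\lambda):=\e(e^{-\lambda I})$, we therefore have
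\begin{equation}\label{resolvent}
\cU h=\cQ(h+\cU h),\qquad\cQ1=1-L_I.
\end{equation}

Let $\mu$ have finite mass $c$ and Laplace transform $L$. By uniqueness of Laplace transforms, \eqref{E} is equivalent to its special cases $\varphi(t)=\lambda e^{-\lambda t}$, $\lambda>0$, that is, to
\begin{equation}\label{Laplace}
c-L=\cU L.
\end{equation}
As in \cite{AR}, the Markov property gives $\cU L_I(\lambda)=\e\int_0^\zeta ds\,\lambda e^{\xi_s}e^{-\lambda(I-A_s)}=1-L_I(\lambda)$, so the multiples of the law of $I$ are solutions. Conversely, \eqref{Laplace} and \eqref{resolvent} give
\[
c-L=\cU L=\cQ(L+\cU L)=c\,\cQ1=c-cL_I,
\]
so $\mu=c\,\p(I\in\cdot\,)$.

It remains to prove that every solution with finite tails has finite mass. We will use \eqref{E} with $\varphi(t)=t^{-1}\chi(\log t)$, where $\chi\ge0$, which reads
\begin{equation}\label{Elog}
\int_\re dx\,\chi(x)\,\omu(e^x)=\int_{(0,\infty)}\frac{\mu(ds)}s\int_\re U(dy)\,\chi(y+\log s).
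\end{equation}

\emph{Step 2: finiteness when $\xi$ is non-monotone.} We have $U=\sum_{n\ge1}\nu^{*n}$, where $\nu(dy)=\int_0^\infty dt\,e^{-t}\p(\xi_t\in dy,t<\zeta)$. Choose $0<a<b$ with $p:=\nu[a,b]>0$, and let $x\ge0$. A random walk whose first $\lfloor x/a\rfloor+1$ steps lie in $[a,b]$ visits $(x,x+b]$. Hence $U(x,x+b]\ge p^{1+x/a}$. Taking $\chi=1_{(0,b]}$ in \eqref{Elog}, we get
\[
\infty>b\,\omu(1)\ge p\int_{(0,1]}\mu(ds)\,s^{-1+|\log p|/a}.
\]
So $m_n:=\int_{(0,1]}\mu(ds)s^n$ is finite for all large integers $n$. For any integer $n\ge0$, equation \eqref{E} with $\varphi(t)=t^n1_{\{t\le e^b\}}$ yields
\[
\frac{m_{n+1}+e^{(n+1)b}\,\omu(1)}{n+1}\ge m_n\int_{[a,b]}U(dy)\,e^{(n+1)y}\ge p\,m_n.
\]
By downward induction $m_0<\infty$, and $\mu$ is finite.

\emph{Step 3: finiteness when $\xi=-\sigma$ for a subordinator $\sigma$.} Let $\phi$, $d$, $\Pi_\sigma$ and $V$ be the Laplace exponent, drift, L\'evy measure and renewal measure of $\sigma$. On $[0,\infty)$ define
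\[
\eta(dw):=d\,\delta_0(dw)+\big(q+\Pi_\sigma(w,\infty)\big)dw.
\]
The Laplace transforms of $\eta$ and $V$ are $\phi(\lambda)/\lambda$ and $1/\phi(\lambda)$, so $\eta*V$ is Lebesgue measure on $[0,\infty)$. Let $\eta_1$ be the restriction of $\eta$ to $[0,1]$ and $K<\infty$ its mass. Then $\eta_1*V$ still agrees with Lebesgue measure on $[0,1]$.

Put $w(x):=\omu(e^x)$. For a bounded Borel set $B$, take $\chi(x)=\int\eta_1(dr)1_B(x-r)$ in \eqref{Elog}. As $w$ is non-increasing, the left-hand side is at most $K\int_Bdx\,w(x)$. The right-hand side is at least
\[
\int_{(0,\infty)}\frac{\mu(ds)}s\int_0^1dr\,1_B(\log s-r)\ge\int_Bdx\,e^{-x-1}\big(w(x)-w(x+1)\big).
\]
Thus $(1-Ke^{x+1})\,w(x)\le w(x+1)$ for almost every $x$, and for every $x$ by right-continuity. Choose $j_0$ with $Ke^{-j_0}<1$. Then
\[
w(-j)\le w(-j_0)\prod_{l\ge j_0}(1-Ke^{-l})^{-1}<\infty,\qquad j\ge j_0,
\]
so $\mu$ is finite.
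\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
Let $D(t)$ be the difference in the statement, modified on a null set so that $|D|\le\delta$ everywhere. Put $\widetilde D(\lambda):=\lambda\int_0^\infty dt\,e^{-\lambda t}D(t)$ and $L(\lambda):=\e(e^{-\lambda X})$. Then $L+\cU L=1-\widetilde D$, and \eqref{resolvent} gives $\cU L=1-L_I-\cQ\widetilde D$. Hence
\[
\lambda^{-2}(L_I-L)=\lambda^{-2}\widetilde D-\lambda^{-2}\cQ\widetilde D.
\]
The left-hand side is the Laplace transform of $t\mapsto\e(X\wedge t)-\e(I\wedge t)$, and
\[
\lambda^{-2}\cQ\widetilde D(\lambda)=\e\int_0^\zeta ds\,e^{2\xi_s}\int_0^\infty du\,e^{-\lambda(A_s+ue^{\xi_s})}D(u).
\]
Substituting $t=A_s+ue^{\xi_s}$ and inverting, we find that for almost every $t$,
\[
\e(X\wedge t)-\e(I\wedge t)=\int_0^tdu\,D(u)-\e\int_0^\zeta ds\,e^{\xi_s}1_{\{A_s<t\}}D\big((t-A_s)e^{-\xi_s}\big).
\]
Each term on the right is at most $\delta t$ in modulus, because $\int_0^\zeta ds\,e^{\xi_s}1_{\{A_s<t\}}=I\wedge t$. By continuity the bound holds for all $t$.
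\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}]
\emph{Step 1: the tail.} By \eqref{super},
\begin{equation}\label{ratio}
\oF(y)\le\frac{\oF(x+y)}{\oF(x)}\le\frac1{\oF(-y)},\qquad x,y\in\re.
\end{equation}
Take $y=-Z$ and then expectations. By \eqref{three}, this gives $\oG(0)\le\oG(x)/\oF(x)\le C_\xi$, which is \eqref{twosided}. By Lemma~\ref{lemS},
\begin{equation}\label{growth}
1/\oF(z)\le C\big(1+e^{(\alpha+1/4)z}\big),\qquad z\in\re,
\end{equation}
so $C_\xi<\infty$ by Lemma~\ref{lemZ}.

\emph{Step 2: the density when $\xi$ is not exceptional.} On the line $\Re z=-1/2$, Theorem~\ref{fact} and \eqref{WH} give $M(z)=\e(I^z)\kappa(-z)/\kappa(0)$, and $|\kappa(-z)|\le C(1+|z|)$. By Theorem~\ref{decay}, $M$ decays faster than any power on this line.

For $b\in\re$, consider the bounded holomorphic function $z\mapsto M(z+ib)e^{z^2}$ on the strip $-1/2\le\Re z\le\alpha+3/4$. Since $1+|b|\le(1+|u|)(1+|u+b|)$ for $u=\Im z$, its modulus on the left edge is at most $C_N(1+|b|)^{-N}$, for every $N$. On the right edge it is bounded uniformly in $b$. The three lines theorem, applied at $z=\alpha+1/2$, shows that $M$ also decays faster than any power on $\Re z=\alpha+1/2$.

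By Fourier inversion, $g$ has a smooth version such that $e^{-z/2}g(z)$ and $e^{(\alpha+1/2)z}g(z)$ have bounded derivatives of all orders $n\ge0$. Therefore
\begin{equation}\label{gbound}
|g^{(n)}(z)|\le C_n\min\big\{e^{z/2},e^{-(\alpha+1/2)z}\big\},\qquad\int_\re dz\,\frac{|g^{(n)}(z)|}{\oF(z)}<\infty,
\end{equation}
where the second bound uses \eqref{growth}. Differentiating $\oG(x)=\int du\,\oF(u)g(x-u)$ under the integral sign gives
\begin{equation}\label{Gder}
\frac{\oG^{(n)}(x)}{\oF(x)}=\int_\re dz\,\frac{\oF(x-z)}{\oF(x)}\,g^{(n)}(z).
\end{equation}
This is bounded in $x$, by \eqref{ratio} and \eqref{gbound}. With $\partial=d/dx$ we have
\begin{equation}\label{Euler}
t^{n+1}k^{(n)}(t)=-\big[\partial(\partial-1)\cdots(\partial-n)\oG\,\big](\log t),
\end{equation}
so \eqref{derbound} follows from \eqref{twosided}.

\emph{Step 3: the density when $\xi$ is exceptional.} Let $-v<0$ be the drift and put $p:=(q+\Pi(\re))/v$. Let $T$ be the first time at which $\xi$ jumps or is killed, and let $\Delta\in[-\infty,\infty)$ be the size of that jump. Then
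\[
I=v^{-1}(1-e^{-vT})+e^{-vT+\Delta}I',
\]
where $T,\Delta,I'$ are independent and $I'\law I$. Equivalently, $vI-1=e^{-vT}W$ with $W:=ve^\Delta I'-1$. The variable $e^{-vT}$ has density $pu^{p-1}$ on $(0,1)$, so we may take
\[
k(t)=vp\,(vt-1)^{p-1}\,\e\big(W^{-p},W>vt-1\big),\qquad t>1/v.
\]
This function is continuous, since $W$ has no atoms in $(0,\infty)$. Moreover, $(vt-1)^{1-p}k(t)$ is non-increasing. Fix $r>1$. Using this monotonicity to bound the integrals of $k$ over $(t,rt]$ and $(t/r,t]$, we obtain, as $t\to\infty$,
\begin{equation}\label{sandwich}
(1+o(1))\frac{p\,\p(t<I\le rt)}{r^p-1}\le tk(t)\le(1+o(1))\frac{p\,\p(t/r<I\le t)}{1-r^{-p}}.
\end{equation}
By \eqref{twosided} and \eqref{ratio}, $\p(I>t/r)=O(\p(I>t))$. Hence $tk(t)=O(\p(I>t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Let $\mathcal H$ be the set of functions $h$ on $\re$ of the form
\[
h(y)=\lim_{n\to\infty}\frac{\oF(x_n+y)}{\oF(x_n)},\quad y\in\re,\qquad\text{for some sequence }x_n\to\infty.
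\]
By \eqref{ratio} and Helly's selection theorem, every sequence tending to infinity has a subsequence along which this limit exists for all $y$. Each $h\in\mathcal H$ is non-increasing, with $h(0)=1$ and $\oF(y)\le h(y)\le1/\oF(-y)$. Furthermore, $\oF(x+y-Z)/\oF(x)\le1/(\oF(-y)\oF(Z))$, which is integrable. Dominated convergence in \eqref{three} therefore gives
\begin{equation}\label{limitG}
\lim_{n\to\infty}\frac{\oG(x_n+y)}{\oF(x_n)}=\e\,h(y-Z),\qquad y\in\re.
\end{equation}
By Lemma~\ref{lemS} and \eqref{twosided}, the only possible index in (ii) or (iii) is $-\alpha$. So (ii) holds if and only if $e^{-\alpha y}$ is the only element of $\mathcal H$. We will use twice that a monotone function which agrees almost everywhere with a continuous function agrees with it everywhere.

\smallskip
\emph{(ii) implies (i) and (iii).} By \eqref{limitG}, $\oG(x)/\oF(x)\to M(\alpha)$, and both statements follow.

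\smallskip
\emph{(i) implies (ii).} By \eqref{twosided}, the limit $c$ in (i) lies in $(0,\infty)$. By \eqref{limitG}, every $h\in\mathcal H$ satisfies $\e\,h(y-Z)=c\,h(y)$ for all $y$. Theorem~\ref{Deny} shows that $h$ is a combination, with non-negative coefficients, of the at most two functions $e^{-\beta y}$ for which $\e(e^{\beta Z})=c$. Exponents $\beta<0$ cannot occur, since $h\le1$ on $[0,\infty)$. Nor can exponents $\beta>\alpha$, since $h(-y)\le1/\oF(y)=e^{(\alpha+o(1))y}$ as $y\to\infty$. Thus, with $B:=\{\beta\in[0,\alpha]:M(\beta)=c\}$, every $h\in\mathcal H$ has the form
\begin{equation}\label{mixture}
h(y)=\sum_{\beta\in B}a_\beta e^{-\beta y},\qquad a_\beta\ge0,\quad\sum_{\beta\in B}a_\beta=1.
\end{equation}
If $\alpha=0$ we are done. If $\alpha>0$, we must exclude exponents smaller than $\alpha$.

Fix $\theta\in(0,\alpha)\setminus B$ and put $r(x):=\oF(x+1)/\oF(x)$. We claim that there is $x_0$ such that
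\begin{equation}\label{trap}
x\ge x_0\ \text{ and }\ r(x)\ge e^{-\theta}\quad\Longrightarrow\quad r(x+1)\ge e^{-\theta}.
\end{equation}
Otherwise there are $x_n\to\infty$ with $r(x_n)\ge e^{-\theta}>r(x_n+1)$. A subsequence produces $h\in\mathcal H$ with $h(1)\ge e^{-\theta}$ and $h(2)\le e^{-\theta}h(1)$. By \eqref{mixture} and Jensen's inequality,
\[
h(1)^2\le h(2)\le e^{-\theta}h(1)\le h(1)^2.
\]
Equality in the first inequality forces $h(y)=e^{-\beta y}$ for a single $\beta\in B$. Equality in the last then forces $\beta=\theta$. This contradicts $\theta\notin B$, and proves \eqref{trap}.

If $r(x)\ge e^{-\theta}$ for some $x\ge x_0$, then \eqref{trap} gives $\oF(x+n)\ge e^{-\theta n}\oF(x)$ for all $n$. This contradicts Lemma~\ref{lemS}, because $\theta<\alpha$. Hence $r<e^{-\theta}$ on $[x_0,\infty)$, and $h(1)\le e^{-\theta}$ for every $h\in\mathcal H$. Letting $\theta\uparrow\alpha$ gives $h(1)\le e^{-\alpha}$. In \eqref{mixture} this is possible only if $h(y)=e^{-\alpha y}$.

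\smallskip
\emph{(iii) implies (ii).} Let $h\in\mathcal H$. By (iii) and \eqref{limitG}, $\e\,h(y-Z)=c_he^{-\alpha y}$ with $c_h:=\e\,h(-Z)$. The lower bound in \eqref{twosided} gives $\p(I>1)h(y)\le c_he^{-\alpha y}$. So $u(y):=e^{\alpha y}h(y)-c_h/M(\alpha)$ is bounded, and
\[
\int_\re dz\,u(y-z)\,e^{\alpha z}g(z)=0,\qquad y\in\re.
\]
The Fourier transform of $e^{\alpha z}g(z)$ is $b\mapsto M(\alpha+ib)$, which has no zeros by Lemma~\ref{lemZ}. By Theorem~\ref{Wiener}, $u=0$ almost everywhere. As $h$ is monotone and $h(0)=1$, we get $h(y)=e^{-\alpha y}$.

\smallskip
\emph{(ii) implies (iv) and \eqref{derlimit}.} Suppose first that $\xi$ is not exceptional. By \eqref{ratio} and \eqref{gbound}, we may pass to the limit in \eqref{Gder} and integrate by parts:
\[
\lim_{x\to\infty}\frac{\oG^{(n)}(x)}{\oF(x)}=\int_\re dz\,e^{\alpha z}g^{(n)}(z)=(-\alpha)^nM(\alpha).
\]
So $\oG^{(n)}(x)/\oG(x)\to(-\alpha)^n$, and \eqref{Euler} gives \eqref{derlimit}. The case $n=0$ is (iv).

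If $\xi$ is exceptional, we use (iii), which we know follows from (ii). By \eqref{sandwich}, all limit points of $tk(t)/\p(I>t)$ lie between
\[
\frac{p(1-r^{-\alpha})}{r^p-1}\qquad\text{and}\qquad\frac{p(r^\alpha-1)}{1-r^{-p}}.
\]
Both bounds tend to $\alpha$ as $r\downarrow1$.

\smallskip
\emph{(iv) implies (iii).} The limit $\gamma$ in (iv) is finite by Theorem~\ref{bounds}. For $r>1$,
\[
\frac{\p(I>rt)}{\p(I>t)}=\exp\Big\{-\int_t^{rt}\frac{ds}s\,\frac{sk(s)}{\p(I>s)}\Big\}\xrightarrow[t\to\infty]{}r^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
\emph{Step 1: construction.} Put $m:=1+\alpha$. We will choose positive numbers $x_1,x_2,\dots$ inductively, and attach to them the weights
\[
\pi_n:=2^{-n}\Big(\int_0^{x_n}dy\,(e^{\alpha y}-1)\Big)^{-1}\quad\text{if }\alpha>0,\qquad\pi_n:=x_n^{-3}\quad\text{if }\alpha=0.
\]
In both cases, for fixed $n$, we have $\pi_n=e^{-(\alpha+o(1))x_n}$ and $\pi_nx_n^2\to0$ as $x_n\to\infty$.

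Let $\tau$ be exponential with rate $m$. Given $\tau$, let $N_1,N_2,\dots$ be independent Poisson variables with means $\pi_nx_n\tau$. Let the variables $X_{n,j}$ be uniform on $(0,x_n)$, independent of each other and of everything else. Set
\[
S_n:=\tau+\sum_{l<n}\sum_{j\le N_l}X_{l,j},\qquad1\le n\le\infty.
\]
For finite $n$, the law of $S_n$ depends only on $x_1,\dots,x_{n-1}$, and
\[
\e(e^{\beta S_n})=\e(e^{\tau\Lambda_n(\beta)}),\qquad\Lambda_n(\beta):=\beta+\sum_{l<n}\pi_l\int_0^{x_l}dy\,(e^{\beta y}-1).
\]
The function $\Lambda_n$ is continuous and $\Lambda_n(\alpha)<m$, so $\e(e^{\beta S_n})<\infty$ for some $\beta>\alpha$. By Markov's inequality, we can therefore choose $x_n\ge n+1$ so large that
\begin{equation}\label{choice}
\begin{gathered}
\p(S_n>x_n-n)\le\pi_n,\qquad\pi_n\ge e^{-(\alpha+1/n)x_n},\\
\pi_nx_n^2\le2^{-n}\min\{1,\pi_1,\dots,\pi_{n-1}\}.
\end{gathered}
\end{equation}
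In particular $\sum_n\pi_nx_n^2\le1$ and $\sum_{l>n}\pi_lx_l\le\pi_n$.

Let $\xi$ be the unkilled process with $\Pi=\sum_n\pi_n\delta_{x_n}$ and
\[
\psi(\beta)=\beta^2-m\beta+\sum_n\pi_n(e^{\beta x_n}-1-\beta x_n)=-\beta\big(m-\Lambda_\infty(\beta)\big).
\]
It has a Gaussian component, no negative jumps, mean $-m$ and finite variance. Also $\psi(\alpha)=0$, while $\psi(\beta)=\infty$ for $\beta>\alpha$ by the second condition in \eqref{choice}. So its index is $\alpha$. The Pollaczek--Khintchine formula (see \cite[Section 8.1]{Kyp}) gives
\[
\e(e^{\beta S})=\frac{-m\beta}{\psi(\beta)}=\frac m{m-\Lambda_\infty(\beta)},\qquad\beta<0.
\]
Hence $S\law S_\infty$.

\emph{Step 2: the tail of $S$ just below $x_n$.} We show that there are $c_1,c_2\in(0,\infty)$ such that
\begin{equation}\label{linear}
c_1(1+y)\pi_n\le\oF(x_n-y)\le c_2(1+y)\pi_n,\qquad n\ge1,\quad0\le y\le n.
\end{equation}
Since $\pi_nx_n\le1$ and $1+y\le x_n$,
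\begin{align*}
\oF(x_n-y)&\ge\p(\tau>1,\ N_n\ge1,\ X_{n,1}>x_n-y-1)\\
&\ge e^{-m}(1-e^{-\pi_nx_n})\frac{1+y}{x_n}\ge\tfrac12e^{-m}(1+y)\pi_n.
\end{align*}
For the upper bound, the event $\{S_\infty>x_n-y\}$ is covered by four events, whose probabilities we bound using \eqref{choice}:
\begin{align*}
\p(N_l\ge1\text{ for some }l>n)&\le\pi_n\e(\tau),\\
\p(N_n\ge2)&\le\pi_n^2x_n^2\,\e(\tau^2)\le\pi_n\e(\tau^2),\\
\p(S_n>x_n-y)&\le\pi_n,\\
\p(N_n=1,\ X_{n,1}>x_n-y-S_n)&\le\pi_n\e\big(\tau(y+S_n)\big)\le\pi_n\big(y\,\e(\tau)+2\e(\tau^2)\big).
\end{align*}
In the last line we used that $N_n$, $X_{n,1}$ and $S_n$ are independent given $\tau$, and that $\e(S_n\mid\tau)\le2\tau$. This proves \eqref{linear}.

\emph{Step 3: conclusion.} If statement (ii) of Theorem~\ref{equiv} held, we would have $\oF(x_n-y)/\oF(x_n)\to e^{\alpha y}$. Then \eqref{linear} would give
\[
\frac{c_1}{c_2}(1+y)\le e^{\alpha y}\le\frac{c_2}{c_1}(1+y),\qquad\text{for all }y\ge0.
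\]
For large $y$, the first inequality is false if $\alpha=0$ and the second is false if $\alpha>0$. So (ii) fails, and by Theorem~\ref{equiv} the ratio $\oG/\oF$ has no limit. By Theorem~\ref{bounds} it is bounded away from $0$ and $\infty$.
\end{proof}

\appendix
\section{Two theorems on convolution equations}\label{app}

The first is the one-dimensional case of Deny's description of the non-negative solutions of a convolution equation. The set of exponents in it has at most two points, by strict convexity.

\begin{theorem}[Deny \cite{Deny}]\label{Deny}
Let $Z$ be a real random variable with a density, and let $c>0$. If $h\ge0$ is locally integrable and $\e\,h(y-Z)=c\,h(y)$ for almost every $y\in\re$, then there are constants $a_\beta\ge0$ such that
\[
h(y)=\sum_{\beta\in\re:\ \e(e^{\beta Z})=c}a_\beta e^{-\beta y},\qquad\text{for a.e. }y\in\re.
\]
\end{theorem}

\begin{theorem}[Wiener, see {\cite[Chapter 9]{Rudin}}]\label{Wiener}
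If the Fourier transform of $w\in L^1(\re)$ has no zeros, $u\in L^\infty(\re)$ and $u*w=0$, then $u=0$ almost everywhere.
\end{theorem}

\end{document}
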